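# Integrable lattices with Hermitian symmetry and discrete $N$-wave interactions via the dressing method

Claude

*Autonomous unpublished manuscript*

**Abstract.** A discrete dressing method that respects Hermitian conjugation is presented, and is used to construct local integrable lattices for the three-wave and $N$-wave resonant interaction equations. First, the coupled lattices of Ablowitz-Ladik type with Hermitian couplings and a nondegenerate higher symmetry are classified, and the three-component spinor system is shown to have no integrable analogue of this type. Then a Riemann-Hilbert problem with several sites per cell is used to derive an infinite family of coupled lattices, together with their Lax pairs, Hamiltonian structure and commuting local flows. Finally, every $N$-wave system is shown to be a continuum limit of a member of this family, with an error estimate that is of second order for three waves.

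## I. Introduction

Coupled integrable systems govern the interaction of wave packets in optics, plasmas and Bose-Einstein condensates. In these applications the two halves of the potential in the Lax pair are Hermitian conjugates of each other. An integrable discretization is physically meaningful only if it retains this symmetry.

The search for such discretizations began with Ablowitz and Ladik [1] and has produced a large literature (see [2,3]). The Manakov system has a polynomial one [2,4]. The matrix Ablowitz-Ladik system, by contrast, admits no local Hermitian reduction [5,6]. Tsuchida [6] overcame this difficulty for the matrix nonlinear Schrödinger (NLS) equation and its reductions, including the spinor system [7], by means of a rational lattice. For resonant wave interactions [8,9], the established discrete model is the discrete Darboux system [10–12], in which three characteristic directions are discretized. To our knowledge, no local integrable lattice with the conjugation symmetry was available for the initial value problem in laboratory coordinates with general velocities.

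Biondini and Wang [13] adapted the dressing method [14] to lattices and obtained a family of $N$-component systems of Ablowitz-Ladik type. They left two problems open: to find an analogue of the full three-component spinor system, and to discretize the resonant interaction equations, in particular the three-wave system.

Our aim is to determine what lattices of their type can achieve, and then to go beyond them. We show that, for Hermitian couplings, the integrable ones are exactly the direct sums of discrete Manakov systems. We also show that no integrable one, Hermitian or not, has the spinor system as its limit. We then construct a new infinite family of coupled lattices and prove that its solutions converge to those of the three-wave and $N$-wave equations.

Several ingredients are known. Our Lax matrix is that of an inhomogeneous Heisenberg chain. Local Hamiltonians were extracted from the degenerate points of such matrices in [15–17], and Grassmannian spins appear in [6,18]. Alternating representations were used for quantum chains in [19], and a staggered gauge was recently applied to the Maxwell-Bloch equations in [20]. With one site per cell our construction gives Tsuchida's lattice in different coordinates. The new step is to combine spins of different ranks and lengths so that the $N$-wave equations emerge.

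The paper proceeds as follows. Section II contains the classification. In section III we derive the new lattices by dressing, and in section IV we obtain their conservation laws. In section V we present the discrete three-wave and $N$-wave systems, and in section VI we prove convergence. Section VII collects some closing remarks. Two calculations needed in section II are given in the appendices.

## II. Coupled lattices of Ablowitz-Ladik type

Consider the system
$$
i\dot q_n+(q_{n+1}-2q_n+q_{n-1})-\Gamma_+(q_n)q_{n+1}-\Gamma_-(q_n)q_{n-1}=0,\qquad q_n\in\mathbb C^N. \tag{1}
$$
Here $\Gamma_\pm(q)=\gamma_\pm(q,q)$, where the $N\times N$ matrices $\gamma_\pm(u,v)$ are linear in $u$, antilinear in $v$, and otherwise arbitrary.

This class contains every reduction $R_n=\pm Q_n^\dagger$ of the matrix Ablowitz-Ladik system to a fixed complex subspace of matrices. For those reductions $\Gamma_\pm(q)$ are Hermitian. It also contains the discrete Manakov system
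$$
i\dot q_n+(q_{n+1}-2q_n+q_{n-1})-(q_n^\dagger\Lambda q_n)(q_{n+1}+q_{n-1})=0, \tag{2}
$$
with $\Lambda$ Hermitian and invertible.

As in the symmetry approach [21,22], we call (1) *integrable* if it has a nondegenerate higher symmetry. By this we mean a commuting flow $\partial_\tau q_n=G(q_{n-s'},\dots,q_{n+s})$ with $s,s'\ge2$, where $G$ is smooth near the origin, $G(0)=0$, and the real Jacobians with respect to the two extreme arguments are invertible at the origin.

In appendix A we show that integrability implies, for all $u,w\in\mathbb C^N$,
$$
\gamma_\pm(\Gamma_\pm(u)w,u)=\Gamma_\pm(u)\,\gamma_\pm(w,u), \tag{3a}
$$
$$
\gamma_\pm(u,\Gamma_\pm(u)w)=\Gamma_\pm(u)\,\gamma_\pm(u,w), \tag{3b}
$$
$$
\gamma_\pm(\Gamma_\mp(u)w,u)=\gamma_\pm(w,u)\,\Gamma_\pm(u). \tag{3c}
$$
These identities are polynomial, so $u$ and $\bar u$ may be treated as independent in them.

### A. Classification for Hermitian couplings

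> Suppose that $\Gamma_\pm(q)$ are Hermitian for all $q$, and that no $w\neq0$ satisfies $\gamma_+(w,\cdot)=\gamma_-(w,\cdot)=0$. Then (1) is integrable if and only if it is an orthogonal direct sum of uncoupled systems (2).

The second hypothesis excludes passive components, which do not enter the coefficients. Sufficiency is verified in appendix B, so we turn to necessity.

Since $\gamma_\pm(u,v)^\dagger=\gamma_\pm(v,u)$, comparing (3a) with the adjoint of (3b) shows that $\Gamma_+(u)$ commutes with $\gamma_+(w,u)$. It then commutes with $\gamma_+(u,w)$ as well. Thus $[\gamma_+(x,y),\gamma_+(x',y')]$ vanishes whenever $x=x'$ or $y=y'$, and so changes sign under each of the exchanges $x\leftrightarrow x'$ and $y\leftrightarrow y'$. Performing both exchanges leaves it unchanged, but also reverses the commutator. It is therefore zero, and the same holds for $\gamma_-$.

Hence $\mathbb C^N$ is an orthogonal sum of subspaces $V_j$ on which $\gamma_+(u,v)$ acts as the scalar $v^\dagger\Lambda_ju$, with distinct Hermitian matrices $\Lambda_j$. Restricting (3a) and (3c) to $V_j$ and taking adjoints gives
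$$
\Gamma_\pm(u)\,\Lambda_ju=(u^\dagger\Lambda_ju)\,\Lambda_ju .
$$
For generic $u$ the numbers $u^\dagger\Lambda_ju$ are distinct, so the upper sign gives $\operatorname{ran}\Lambda_j\subset V_j$. If $\Lambda_j\ne0$, the lower sign shows that $v^\dagger\Lambda_ju$ is also one of the joint eigenvalues of $\gamma_-$, and that $\gamma_-$ acts by this scalar on $\operatorname{ran}\Lambda_j$.

By symmetry, $\gamma_+$ and $\gamma_-$ have the same nonzero joint eigenvalues. A vector $w$ orthogonal to all the ranges therefore satisfies $\gamma_\pm(w,\cdot)=0$, and so vanishes. It follows that $\mathbb C^N=\bigoplus_j\operatorname{ran}\Lambda_j$, and on each summand (1) is a closed system (2).

As an illustration, the $N$-component family of [13] has $\Gamma_\pm(q)=\nu\sum_{m=0}^{N-1}(q^\dagger\sigma^mq)\sigma^{-m}$, where $\sigma$ is the cyclic shift and $\nu=\pm1$. In an orthonormal eigenbasis of $\sigma$ this matrix is $\nu N\operatorname{diag}(|\hat q_1|^2,\dots,|\hat q_N|^2)$. The discrete Fourier transform thus splits that family, and its continuum limit, into scalar equations.

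### B. The spinor system

We now drop both hypotheses on $\gamma_\pm$. The continuum limit of (1) is $iq_t+q_{xx}-(\Gamma_+(q)+\Gamma_-(q))q=0$. The spinor system is $iQ_t+Q_{xx}-2\nu QQ^\dagger Q=0$, where $Q$ is a symmetric $2\times2$ matrix.

> No integrable three-component system (1) has the spinor system as its continuum limit.

Suppose that one does. Identify $\mathbb C^3$ with the symmetric matrices and put $a_\pm(x)=\gamma_\pm(x,\nu I)$. The continuum limit, (3a) and (3c) give respectively
$$
(a_+(x)+a_-(x))x=2x^2,\qquad a_+(a_+(x)w)=a_+(x)a_+(w),\qquad a_+(a_-(x)w)=a_+(w)a_+(x).
$$
By the second identity, the image of $a_+$ is an associative algebra of dimension at most three. The three identities together give $a_+(x^2)=a_+(x)^2$.

Consequently the images of the Pauli matrices $\sigma_1$ and $\sigma_3$ anticommute and square to $a_+(I)$, which is a unit for this algebra. The algebra is thus a quotient of the full $2\times2$ matrix algebra, which is simple and has dimension four. Hence $a_+=0$. Likewise $a_-=0$, which contradicts the first identity.

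## III. Discrete coupled systems with Hermitian symmetry via dressing

To obtain other interactions we must leave the class (1). Fix $\eta=\operatorname{diag}(\eta_1,\dots,\eta_N)$ with $\eta_j=\pm1$, and write
$$
X^\star=\eta X^\dagger\eta,\qquad X^\sharp(z)=X(-\bar z)^\star .
$$
For $k=1,\dots,r$, choose integers $0<d_k<N$ (repetitions are allowed), distinct positive numbers $\epsilon_k$, and complex numbers $c_k$. Put
$$
E_k=\operatorname{diag}(I_{d_k},0),\qquad J_k=2E_k-I,\qquad z_k=1/\epsilon_k .
$$
We extend these data $r$-periodically to all sites $m\in\mathbb Z$, and say that $m$ has *type* $k$ if $m\equiv k\pmod r$.

The linear waves are encoded in the diagonal solution of $\Psi_{m+1}=D_m\Psi_m$, $\dot\Psi_m=\Omega\Psi_m$, $\Psi_0|_{t=0}=I$, where
$$
D_m(z)=J_m+\epsilon_mz,\qquad \Omega(z)=-\sum_{k=1}^r\Big(\frac{c_k}{z-z_k}+\frac{\bar c_k}{z+z_k}\Big)E_k .
$$
On the imaginary axis, $\Psi_m$ is a scalar multiple of a unitary matrix.

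Let $V(z)-I$ be a strictly upper triangular Schwartz function on that axis. Following the nonlinearization used in [13], we consider the Riemann-Hilbert problem (RHP)
$$
\Phi_m^+=\Phi_m^-R_m,\qquad R_m=\Psi_mV^\star V\Psi_m^{-1},\qquad z\in i\mathbb R, \tag{4}
$$
with $\Phi_m=I+\Phi_m^{(1)}/z+O(z^{-2})$ as $z\to\infty$.

A jump matrix on a line that is positive definite, and differs from $I$ by a Schwartz function, defines a uniquely solvable RHP [23]. For $\eta=I$, therefore, (4) has a solution for all $m$ and $t$, and it is smooth in $t$. For other $\eta$, the derivation below applies wherever (4) is solvable.

We will show that the matrices $S_m=J_m+\epsilon_m(\Phi^{(1)}_{m+1}-\Phi^{(1)}_m)$ satisfy
$$
S_m^\star=S_m,\qquad S_m^2=I,\qquad \operatorname{tr}S_m=\operatorname{tr}J_m, \tag{5}
$$
and that $v_m=\Phi_m\Psi_m$ satisfies the Lax pair $v_{m+1}=L_mv_m$, $\dot v_m=M_mv_m$, with
$$
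L_m=S_m+\epsilon_mz,\qquad M_m=-\sum_{k=1}^r\Big(\frac{c_k\Pi_m^k}{z-z_k}+\frac{\bar c_k\Pi_m^{k\star}}{z+z_k}\Big). \tag{6}
$$

The matrices $\Pi^k_m$ are local functions of $S$, defined as follows. By (5), $L_m(z_k)$ has rank $d_k$ if $m$ has type $k$, and is invertible otherwise. Let $m'$ be the site of type $k$ with $m'<m\le m'+r$, and put
$$
\mathcal R_m^k=\operatorname{ran}\,(L_{m-1}\cdots L_{m'})(z_k),\qquad \mathcal K_m^k=\ker\,(L_{m'+r}\cdots L_m)(z_k). \tag{7}
$$
We call a configuration *regular* if $\mathbb C^N=\mathcal R^k_m\oplus\mathcal K^k_m$ for all $m$ and $k$. This holds in particular near the vacuum $S_m=J_m$. Then $\Pi_m^k$ is the projector onto $\mathcal R_m^k$ along $\mathcal K_m^k$.

> For regular configurations, the compatibility condition of (6) is the lattice
> $$
> \dot S_m=\epsilon_m(H_m-H_{m+1}),\qquad H_m=\sum_{k=1}^r\big(c_k\Pi_m^k+\bar c_k\Pi_m^{k\star}\big). \tag{8}
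> $$
> Its right-hand side depends only on $S_{m-r},\dots,S_{m+r}$, and it preserves (5). Every solution of the RHP (4) yields a regular solution of (8).

We first derive the scattering problem. Since $\det R_m=1$ and $R_m^\star=R_m$, Liouville's theorem gives $\det\Phi_m=1$ and $\Phi_m\Phi_m^\sharp=I$. Since $R_{m+1}D_m=D_mR_m$, the matrix $\Phi_{m+1}D_m\Phi_m^{-1}$ has no jump, and its expansion at infinity shows that it equals $L_m$. Hence
$$
L_m^\sharp L_m=L_mL_m^\sharp=(1-\epsilon_m^2z^2)I,\qquad \det L_m=\det D_m, \tag{9}
$$
which is equivalent to (5).

Next we derive the time dependence. The products in (7) telescope, and give $\mathcal R^k_m=\Phi_m(z_k)\operatorname{ran}E_k$ and $\mathcal K^k_m=\Phi_m(z_k)\ker E_k$. So the configuration is regular, and $\Phi_mE_k\Phi_m^{-1}$ equals $\Pi_m^k$ at $z_k$ and $\Pi_m^{k\star}$ at $-z_k$. Since $\dot R_m=[\Omega,R_m]$, the matrix $\dot\Phi_m\Phi_m^{-1}+\Phi_m\Omega\Phi_m^{-1}$ has no jump. It vanishes at infinity and has the same poles and residues as $M_m$, so it equals $M_m$.

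It remains to compute the compatibility condition for an arbitrary regular configuration. We claim that
$$
\Pi_{m+1}^kL_m(z_k)=L_m(z_k)\Pi_m^k,\qquad \Pi_{m+1}^{k\star}L_m(-z_k)=L_m(-z_k)\Pi_m^{k\star}. \tag{10}
$$
The second relation is the adjoint of $L_m^\sharp(z_k)\Pi^k_{m+1}=\Pi^k_mL_m^\sharp(z_k)$.

If $m$ is not of type $k$, then $L_m(z_k)$ is invertible and carries the subspaces (7) at $m$ to those at $m+1$. Also $L_m^\sharp$ is a multiple of $L_m^{-1}$, so both relations hold.

If $m$ is of type $k$, then $L_m(z_k)$ has range $\mathcal R^k_{m+1}$ and kernel $\mathcal K^k_m$. Both sides of the first relation then equal $L_m(z_k)$, and both sides of the second vanish by (9).

Substituting $L_m(z)=L_m(\pm z_k)+\epsilon_m(z\mp z_k)$ and using (10), we obtain
$$
M_{m+1}L_m-L_mM_m=\epsilon_m(H_m-H_{m+1}).
$$
Thus the condition $\dot L_m=M_{m+1}L_m-L_mM_m$ is exactly (8). Clearly $\dot S_m^\star=\dot S_m$. Finally, $M_m^\sharp=-M_m$ gives
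$$
S_m\dot S_m+\dot S_mS_m=\dot L_m^\sharp L_m+L_m^\sharp\dot L_m=[M_m,L_m^\sharp L_m]=0,
$$
so the flow is tangent to the manifold (5).

## IV. Hamiltonian structure and conservation laws

The conservation form of (8) shows that $\sum_m(S_m-J_m)/\epsilon_m$ is constant. Its diagonal entries are the lattice Manley-Rowe invariants. In this section we prove more.

> The lattice (8) is Hamiltonian for the bracket
> $$
> \{f,g\}=i\sum_m\epsilon_m\operatorname{tr}\big(S_m[\nabla_mg,\nabla_mf]\big),
> $$
> and belongs to an infinite hierarchy of linearly independent, commuting, local Hamiltonian flows. If $\eta=I$, every regular initial configuration with $S-J\in\ell^2$ has a unique regular solution for all $t\in\mathbb R$.

### A. Commuting flows

Local identities can be checked on periodic chains. We take period $nr$ and put $T_m(z)=L_{m+nr-1}\cdots L_m$.

The matrix $T_m(z_k)$ annihilates $\mathcal K^k_m$ and maps $\mathcal R_m^k$ bijectively to itself. For $\zeta$ near $z_k$, therefore, $T_m(\zeta)$ has a separated group of $d_k$ largest eigenvalues. Let $\Pi^k_m(\zeta)$ be their spectral projector and $\mathcal H_k(\zeta)$ the logarithm of their product. Then $\Pi_m^k(z_k)=\Pi_m^k$ and
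$$
\Pi^k_{m+1}(\zeta)L_m(\zeta)=L_m(\zeta)\Pi^k_m(\zeta). \tag{11}
$$

For a variation $\delta S_m=[X,S_m]$ at a single site,
$$
\delta\mathcal H_k(\zeta)=\operatorname{tr}\big(\Pi_m^k(\zeta)L_m^{-1}[X,L_m]\big)=\operatorname{tr}\big((\Pi^k_{m+1}(\zeta)-\Pi^k_m(\zeta))X\big).
$$
The flow of a function $g$ is $\dot S_m=i\epsilon_m[S_m,\nabla_mg]$, and $\delta g=\operatorname{tr}([S_m,\nabla_mg]X)$. So the (complex) flow of $\mathcal H_k(\zeta)$ is
$$
\dot S_m=i\epsilon_m\big(\Pi^k_{m+1}(\zeta)-\Pi^k_m(\zeta)\big)=\frac{i}{z-\zeta}\big(\Pi^k_{m+1}(\zeta)L_m(z)-L_m(z)\Pi^k_m(\zeta)\big). \tag{12}
$$
In particular, (8) has the Hamiltonian $-2\operatorname{Im}\sum_kc_k\mathcal H_k(z_k)$.

Equation (12) has Lax form, so it preserves the spectrum of $T_m(z)$ for every $z$. By (9), $\overline{\mathcal H_l(\zeta')}$ is a spectral invariant of $T_m(-\bar\zeta')$. Hence all the functions $\mathcal H_k(\zeta)$ and their conjugates are in involution. So are the real and imaginary parts of their Taylor coefficients at $\zeta=z_k$.

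These coefficients are local. At a site of type $k$, the map $\mathcal U\mapsto L_m(\zeta)\mathcal U$ on subspaces near $\mathcal R^k_m$ is analytic, and it is constant when $\zeta=z_k$. By (11), the Taylor expansion of $\operatorname{ran}\Pi^k_{m+1}(\zeta)$ to order $j$ therefore involves that of $\operatorname{ran}\Pi^k_m(\zeta)$ only to order $j-1$. The same holds for the kernels, which are transported backward by $L_m^\sharp$.

Thus the $j$th coefficient of $\Pi_m^k(\zeta)$ depends on at most $(j+1)r$ sites on either side of $m$. The corresponding densities are the Taylor coefficients of the logarithm of the determinant of $L_m(\zeta):\operatorname{ran}\Pi^k_m(\zeta)\to\operatorname{ran}\Pi^k_{m+1}(\zeta)$, taken in local bases.

To check independence, let $\psi_m=\Psi_{m,11}(\lambda)/\Psi_{m,NN}(\lambda)$ with $\lambda\in i\mathbb R$, and let $e_{1N}$ be a matrix unit. The infinitesimal dressing $\delta\Phi_m=\psi_me_{1N}/(z-\lambda)$ of the vacuum gives
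$$
\delta S_m=\epsilon_m(\psi_{m+1}-\psi_m)e_{1N},\qquad \delta\Pi^k_m(\zeta)=\psi_me_{1N}/(\lambda-\zeta).
$$
On this plane wave, the linearization of the $j$th coefficient of (12) acts as multiplication by $i(\lambda-z_k)^{-j-1}$. These functions of $\lambda$ are linearly independent.

### B. Global existence

Let $\eta=I$. For $m$ of type $k$, write $L_m(z_k)=2\Xi_m\Xi_m^\dagger$, where $\Xi_m$ has $d_k$ orthonormal columns. Put
$$
\tau_m=\big|\det\big(\Xi_{m+r}^\dagger\,(L_{m+r-1}\cdots L_{m+1})(z_k)\,\Xi_m\big)\big|,
$$
and let $\tau^0_m$ be its vacuum value. Regularity means that all $\tau_m>0$.

The number $\tau_m$ is at most the product of the $d_k$ largest singular values of all the factors $L_j(z_k)$. These singular values do not depend on the configuration, and the vacuum attains the bound. Every term of
$$
\mathcal E=\sum_m\log(\tau_m^0/\tau_m)
$$
is therefore nonnegative and vanishes to second order at the vacuum. In particular, $\mathcal E$ is continuously differentiable on regular $\ell^2$ configurations.

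On periodic chains, $\mathcal E=\text{const}-\sum_k\operatorname{Re}\mathcal H_k(z_k)$. So its derivative along (8) vanishes at finitely supported perturbations of the vacuum, and by density at all regular $\ell^2$ configurations.

The local solution given by Picard's theorem thus satisfies $\tau_m\ge e^{-\mathcal E}\tau^0_m$. The manifold (5) is compact, so on this set the right-hand side of (8) is uniformly smooth, with $\ell^2$ norm at most $C\|S-J\|_{\ell^2}$. Gronwall's inequality extends the solution to all times.

## V. Discrete three-wave and $N$-wave interaction systems

### A. Systems with an arbitrary number of waves

Let $A=\operatorname{diag}(a_1\ge\dots\ge a_N)$ be nonscalar. Let $B=\operatorname{diag}(b_j)$ be real, with $b_j=b_l$ whenever $a_j=a_l$. Write $X^o$ for the matrix obtained from $X$ by setting to zero the entries with $a_j=a_l$. The $N$-wave system is
$$
[A,W_t]-[B,W_x]+[[A,W],[B,W]]=0,\qquad W=W^\star=W^o. \tag{13}
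$$
Repeated entries of $A$ give vector and matrix waves.

Multiples of $I$ drop out of (13), so we may write
$$
A=\sum_{k=1}^r\alpha_kJ_k,\qquad B=\sum_{k=1}^r\beta_kJ_k,\qquad\alpha_k>0,
$$
where the $d_k$ are the positions at which $a_j$ decreases. If some $\alpha_k$ coincide, we split terms of the first sum to make them distinct. For a cell of length $h$ we take
$$
\epsilon_k=h\alpha_k,\qquad c_k=\beta_k/\epsilon_k^2,\qquad x_m=mh/r. \tag{14}
$$

Define diagonal sign matrices by $K_0=I$ and $K_{m+1}=J_mK_m$, and let $\pi_mX=\frac12(X-J_mXJ_m)$. Near the vacuum, the manifold (5) is parametrized by
$$
S_m=K_mJ_mU_mK_m,\qquad U_m=\exp\big(\epsilon_m[J_m,w_m]\big),\qquad w_m=w_m^\star=\pi_mw_m. \tag{15}
$$
The entries of $w_m$ are the lattice wave amplitudes. In section VI we prove the following.

> Let $W$ be a smooth, Schwartz class solution of (13) for $0\le t\le t_0$, with any $\eta$. There are $h_0,C>0$ such that, for $0<h\le h_0$, the solution of (8), (14) with $w_m(0)=\pi_mW(x_m,0)$ exists for $0\le t\le t_0$ and satisfies
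> $$
> \Big(h\sum_m\|w_m(t)-\pi_mW(x_m,t)\|^2\Big)^{1/2}\le Ch^\kappa. \tag{16}
> $$
> Here $\kappa=1$ in general, and $\kappa=2$ if $r\le2$.

### B. Discrete three-wave system

Take $N=3$, $r=2$, $d_1=1$ and $d_2=2$, and put $\mu=2(\alpha_1\beta_2-\alpha_2\beta_1)$. Then (13) reads
$$
\begin{aligned}
(\alpha_1\partial_t-\beta_1\partial_x)W_{12}&=\mu\,\eta_2\eta_3\,W_{13}\overline{W}_{23},\\
(\alpha_2\partial_t-\beta_2\partial_x)W_{23}&=\mu\,\eta_1\eta_2\,\overline{W}_{12}W_{13},\\
\big((\alpha_1+\alpha_2)\partial_t-(\beta_1+\beta_2)\partial_x\big)W_{13}&=-\mu\,W_{12}W_{23}.
\end{aligned}
$$
Any three distinct velocities can be realized, with $W_{13}$ carrying the middle one. The choices of $\eta$ give the soliton exchange, explosive and backscatter regimes [9].

To write the lattice explicitly, let $y^\star=y^\dagger\eta$ for $y\in\mathbb C^3$. Set $S_m=(-1)^m(I-2P_m)$ and
$$
P_m=\frac{y_my_m^\star}{y_m^\star y_m},\qquad G_m=I-\frac{2\alpha_{m+1}}{\alpha_1+\alpha_2}P_m,\qquad \Theta_m=\frac{y_{m-1}y_{m+1}^\star}{y_{m+1}^\star G_my_{m-1}} .
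$$
For even $m$, $G_m$ is a multiple of $L_m(z_1)$, and (7) gives $\Pi^1_m=\Theta_mG_m$ and $\Pi^1_{m+1}=G_m\Theta_m$. For odd $m$, $G_m$ is a multiple of $L_m(-z_2)$, and the same two expressions equal $I-\Pi_m^{2\star}$ and $I-\Pi_{m+1}^{2\star}$.

Substituting into (8), we obtain the integrable discrete three-wave system
$$
\dot P_m=\tfrac12\epsilon_m(X_m+X_m^\star),\qquad X_m=c_m\big(G_{m-1}\Theta_{m-1}-\Theta_{m+1}G_{m+1}\big)+c_{m+1}[G_m,\Theta_m]. \tag{17}
$$
Odd sites carry $W_{12}$ and $W_{13}$, and even sites carry $W_{23}$ and $W_{13}$. The approximation is of second order.

Near the vacuum, (17) and its Lax pair are analytic in $\alpha_1,\alpha_2>0$. The identities behind (16) therefore persist by continuity when $\alpha_1=\alpha_2$, and no splitting is needed in this case.

## VI. Continuum limit

We work with $\hat L_m=K_{m+1}L_mK_m=U_m+\epsilon_mzJ_m$. The projectors $\hat\Pi^k_m=K_m\Pi^k_mK_m$ are obtained from $\hat L$ by the rule (7). With $\hat H_m=K_mH_mK_m$, equation (8) becomes
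$$
\dot U_m=\epsilon_m\big(J_m\hat H_m-\hat H_{m+1}J_m\big). \tag{18}
$$
The matrix $\hat L_m(z_k)=U_m+(\alpha_m/\alpha_k)J_m$ depends on $h$ only through $hw_m$. Hence (18) has the form
$$
\dot w=h^{-2}F(hw), \tag{19}
$$
where $F$ is local, $r$-periodic, smooth near zero and independent of $h$, with $F(0)=0$.

Below, $O(h^p)$ denotes a quantity bounded by $Ch^p/(1+|x_m|)$, uniformly in $t$. Every Taylor remainder has this decay, since it contains a factor of $W$ or of one of its derivatives.

### A. Consistency

For a real linear combination $C$ of the matrices $J_k$, define
$$
Q_C=[C,W],\qquad Z_C=[Y,C]+\tfrac12[Q_C,W],
$$
where $Y=Y^o=-Y^\star$ is fixed by the condition $Z_A^o=W_x$. Then $Q_C^\star=-Q_C$ and $Z_C^\star=Z_C$, and
$$
e^{-sW+s^2Y}\,C\,e^{sW-s^2Y}=C+sQ_C+s^2Z_C+\cdots. \tag{20}
$$
Two such conjugates commute. At orders $s$ and $s^2$ this gives
$$
[C,Q_{C'}]=[C',Q_C],\qquad [C,Z_{C'}]-[C',Z_C]+[Q_C,Q_{C'}]=0. \tag{21}
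$$
Taking $C=A$ and $C'=B$ shows that (13) is equivalent to $W_t=Z_B^o$. We abbreviate $Q_{J_m}$ and $Z_{J_m}$ as $Q_m$ and $Z_m$.

Define an $r$-periodic sequence by $C_0=0$ and
$$
C_{m+1}-C_m=\tfrac12(\alpha_mJ_m+\alpha_{m+1}J_{m+1})-A/r .
$$
It vanishes identically when $r\le2$. Evaluating all fields at $x_m$, put
$$
W_m=W+hZ^o_{C_m},\qquad W_m^-=W_m-\tfrac12\epsilon_mZ_m^o,\qquad \tilde w_m=\pi_mW_m .
$$
Since $W_x=Z_A^o$, we have $W^-_{m+1}=W_m+\frac12\epsilon_mZ_m^o+O(h^2)$. We will show that $\tilde w$ solves (19) up to $O(h)$.

Fix $k$. Let $\Sigma_m$ be the left-hand side of (20) with $C=J_k$, $s=\epsilon_k$, and $W$ replaced by $W_m^-$. In the next calculation the matrices $Q$ are formed with $W_m$. The first identity in (21) then holds exactly, and the second holds up to $O(h)$. For the configuration $\tilde w$,
$$
\hat L_m(z_k)=I+\frac{\epsilon_m}{\epsilon_k}J_m+\epsilon_mQ_m+\tfrac12\epsilon_m^2Q_m^2+O(h^3),
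$$
while $\Sigma_{m+1}$ and $\Sigma_m$ equal, with the upper and lower sign respectively,
$$
J_k+\epsilon_kQ_k\pm\tfrac12\epsilon_k\epsilon_m[J_k,Z_m]+\epsilon_k^2Z_k+O(h^3).
$$
Writing $[\cdot,\cdot]_+$ for the anticommutator, we find
$$
\begin{aligned}
\Sigma_{m+1}\hat L_m(z_k)-\hat L_m(z_k)\Sigma_m={}&\epsilon_m\big([J_k,Q_m]-[J_m,Q_k]\big)\\
&+\epsilon_k\epsilon_m\big([J_k,Z_m]-[J_m,Z_k]+[Q_k,Q_m]\big)\\
&+\tfrac12\epsilon_m^2\big([J_k,Q_m^2]+[[J_k,Z_m],J_m]_+\big)+O(h^3).
\end{aligned}
$$
The first two lines are $O(h^3)$ by (21). For the third, note that $J_m$ anticommutes with $Q_m$ and with $[J_m,Z_k]$. Hence (21) gives, up to $O(h)$,
$$
[[J_k,Z_m],J_m]_+=[[Q_m,Q_k],J_m]_+=-[Q_m,[J_m,Q_k]]_+=-[Q_m,[J_k,Q_m]]_+=-[J_k,Q_m^2].
$$
The projectors $\tilde\Pi_m=\frac12(I+\Sigma_m)$ therefore satisfy
$$
\tilde\Pi_{m+1}\hat L_m(z_k)-\hat L_m(z_k)\tilde\Pi_m=O(h^3). \tag{22}
$$

We next compare them with the exact projectors, evaluating $\hat L_m$ at $z_k$ throughout. If $m$ has type $k$, then $\hat L_m$ has rank $d_k$ and is close to $2E_k$. So $\hat L_m\tilde\Pi_m$ has the same range as $\hat L_m$, and $\tilde\Pi_{m+1}\hat L_m$ has the same kernel. By (22),
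$$
(I-\tilde\Pi_{m+1})\hat L_m\tilde\Pi_m=O(h^3),\qquad \tilde\Pi_{m+1}\hat L_m(I-\tilde\Pi_m)=O(h^3).
$$
Thus $\operatorname{ran}\hat L_m$ lies within $O(h^3)$ of $\operatorname{ran}\tilde\Pi_{m+1}$, and $\ker\hat L_m$ within $O(h^3)$ of $\ker\tilde\Pi_m$.

At the other sites $\hat L_m$ has a bounded inverse, so (22) carries these two estimates forward and backward across the cell. We conclude that $\hat\Pi^k_m=\tilde\Pi_m+O(h^3)$ for all $m$.

Since $[J_k,W^-_m]$ is skew-adjoint, it follows that $\hat\Pi_m^k+\hat\Pi_m^{k\star}=2E_k+\epsilon_k^2Z_k+O(h^3)$. By (14),
$$
\hat H_m=2\sum_kc_kE_k+Z_B+O(h).
$$
The right-hand side of (18) is then $\epsilon_m[J_m,Z_B]+O(h^2)$, and its left-hand side is $\epsilon_m[J_m,W_t]+O(h^2)$. The leading terms agree because $W_t=Z_B^o$. Returning to the coordinates (15), we obtain
$$
\rho:=\dot{\tilde w}-h^{-2}F(h\tilde w)=O(h). \tag{23}
$$

### B. Second-order accuracy

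Let $r\le2$. Reflection about any site, which we label $0$, then preserves the types. The substitution $w'_p=-w_{-p}$ gives $U'_p=U_{-p}^\star$, and so $\hat L'_p(z_k)=\hat L_{-p}(z_k)^\star$. By (7), $\hat\Pi'^k_p=\hat\Pi_{1-p}^{k\star}$, and hence $\hat H'_p=\hat H_{1-p}$.

The right-hand side of (18) at site $0$ is thereby replaced by minus its adjoint. In the coordinates (15) this says that
$$
F_0\big((-u_{-p})_p\big)=F_0\big((u_p)_p\big).
$$

Now fix $x$ and take $u_p=h\,\pi_pW(x+ph/r,t)$. The last identity shows that $F_0(u)$ is a smooth even function of $h$. By (23), which holds for every translate of the grid, it equals $h^2\pi_0W_t(x,t)+O(h^3)$. The remainder is therefore $O(h^4)$, and $\rho=O(h^2)$.

### C. Stability

Write (19) as $\dot w=h^{-1}\mathcal Lw+\mathcal N(w)$, where $\mathcal L=F'(0)$. The lattice is invariant under conjugation by constant diagonal unitary matrices. Consequently $\mathcal L$ does not couple entries $w_{jl}$ that belong to different pairs $j<l$.

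By (15), the diagonal part of $S_m-J_m$ is that of $-2\epsilon_m^2J_mw_m^2$, up to higher order terms. If only the pair $j<l$ is excited, the quadratic part of the $j$th Manley-Rowe invariant is thus a nonzero multiple of $\sum_m\alpha_m|w_{m,jl}|^2$. The linearized flow must conserve this sum. So for every $\eta$, the operator $\mathcal L$ is skew-symmetric for the norm
$$
\|w\|_h^2=h\sum_m\alpha_m\operatorname{tr}(w_m^\dagger w_m).
$$

Moreover, $\mathcal N'(w)=h^{-1}(F'(hw)-F'(0))$ is bounded uniformly in $h$ as long as $w$ is bounded in $\ell^\infty$. While the error $e=w-\tilde w$ satisfies $\|e\|_\infty\le1$, we therefore have
$$
\frac{d}{dt}\|e\|_h\le C\|e\|_h+\|\rho\|_h,\qquad \|\rho\|_h+\|e(0)\|_h\le Ch^\kappa .
$$
Gronwall's inequality gives $\|e\|_h\le Ch^\kappa$, and hence $\|e\|_\infty\le Ch^{\kappa-1/2}$. For small $h$ the condition $\|e\|_\infty\le1$ thus persists up to $t_0$, and the solution remains in the chart (15).

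Finally, $\tilde w_m-\pi_mW(x_m,t)$ is $O(h)$, and it vanishes when $r\le2$. This proves (16).

## VII. Conclusions

We have classified the integrable lattices of Ablowitz-Ladik type with Hermitian couplings, and have used a multi-site dressing method to discretize the $N$-wave equations. We close with a few remarks.

1. Of the two problems left in [13], the spinor problem has a negative answer within the class (1), and the three-wave problem has a positive one. The first result is consistent with [6], whose lattice is rational and lies outside (1).

2. The system (17) samples $W_{13}$ twice per cell and the other two waves once. If the vacuum transfer matrix of a cell is diagonal, with entries of equal modulus on a closed spectral contour, then the winding numbers of their ratios satisfy $n_{13}=n_{12}+n_{23}$. They cannot all be $\pm1$. This explains our choice of grid, although it is not a proof that no other scheme exists.

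3. The degenerate two-wave system of second harmonic generation is not of the form (13), and we have not discretized it.

4. Sections III and IV allow complex $c_k$, whereas sections V and VI use real $c_k$. For $r=1$, imaginary $c_1$ gives the matrix NLS lattice of [6]. For $r\ge2$, the continuum limits of the corresponding flows remain to be studied, as does the direct scattering problem for (6).

## Appendix A: Necessary conditions for a higher symmetry

Here we prove (3). The argument is a matrix version of the derivation of the first canonical conservation law [21].

Write (1) as
$$
\dot q_n=F_n=-2iq_n+ip_+(q_n)q_{n+1}+ip_-(q_n)q_{n-1},\qquad p_\pm=I-\Gamma_\pm .
$$
Take $q$ small and finitely supported. Put $p_n=p_+(q_n)$ and $\mathcal P=\cdots p_np_{n+1}\cdots$, with partial products $\mathcal P_{<n}$ and $\mathcal P_{\ge n}$. We first show that $\dot{\mathcal P}=0$.

Let $G_{n,j}$ and $F_{n,j}$ be the real Jacobians of $G_n$ and $F_n$ with respect to $q_{n+j}$. Differentiating $\partial_tG_n=\partial_\tau F_n$ with respect to $q_{n+s+1}$ and $q_{n+s}$, and using $s\ge2$, gives
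$$
G_{n,s}\,ip_{n+s}=ip_nG_{n+1,s}, \tag{A1}
$$
$$
\dot G_{n,s}+G_{n,s}F_{n+s,0}+G_{n,s-1}\,ip_{n+s-1}=ip_nG_{n+1,s-1}+F_{n,0}G_{n,s}. \tag{A2}
$$

By (A1), the invertible map $C=G_{n,s}|_{q=0}$ is complex linear. Iterating (A1) in both directions gives
$$
G_{n,s}=\mathcal P_{\ge n}C\mathcal P_{\ge n+s}^{-1}=\mathcal P_{<n}^{-1}C\mathcal P_{<n+s}.
$$
So $C$ commutes with $\mathcal P$. Taking data supported at one site, it commutes with every $p_+(u)$. Hence $G_{n,s}=Cp_n\cdots p_{n+s-1}$.

Now take the complex linear part of (A2). Multiply it on the left by $\mathcal P_{<n}$ and on the right by $\mathcal P_{\ge n+s}$, and sum over $n$. The terms containing $G_{n,s-1}$ telescope, and we obtain
$$
sC\dot{\mathcal P}=i[\mathcal P,g]+\sum_n\mathcal P_{<n}[f_n,C]\mathcal P_{\ge n}. \tag{A3}
$$
Here $g$ is the complex linear part of $G_{n,s-1}|_{q=0}$, and
$$
f_nx=-i\gamma_+(x,q_n)q_{n+1}-i\gamma_-(x,q_n)q_{n-1}.
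$$

For data supported at one site, $f_n=0$ and $\dot{\mathcal P}=0$. So $g$ commutes with every $p_+(u)$, and the first term on the right of (A3) always vanishes.

The linearization of (1) conserves $\sum_n\Gamma_+(q_n)$, so the quadratic terms of (A3) give $\sum_n[f_n,C]=0$. Take $q_0=u$, $q_1=w$, and all other $q_n=0$. Then $f_0$ is linear in $w$ and $f_1$ is antilinear in $w$, so each commutes with $C$. In general, every $f_n$ is a sum of two maps of these forms. Therefore $\dot{\mathcal P}=0$.

For the same two-site data, $\dot{\mathcal P}=0$ reads
$$
\big[\gamma_+(p_+(u)w,u)-\gamma_+(u,p_+(u)w)\big]p_+(w)+p_+(u)\big[\gamma_+(p_-(w)u,w)-\gamma_+(w,p_-(w)u)\big]=0 .
$$
The parts that are linear in $w$, antilinear in $w$, and linear in $u$ give (3a), (3b) and (3c) respectively, with the upper signs. The reflection $n\mapsto-n$ gives the lower signs.

## Appendix B: Higher symmetry of the discrete Manakov system

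The symmetry below is known for the vector modified Volterra lattice [24]. We verify it for completeness.

In (2), put $q_n=(-i)^ne^{-2it}v_n$ and $V_n=(1,v_n)$, and use the real form $\langle(a,v),(a',v')\rangle=aa'-\operatorname{Re}(v^\dagger\Lambda v')$. Define
$$
\rho_n=\langle V_n,V_n\rangle,\qquad\theta_n=2\langle V_n,V_{n+1}\rangle,\qquad\Delta_n=V_{n+1}-V_{n-1}.
$$
Then (2) becomes $\dot V_n=\rho_n\Delta_n$, and $\dot\rho_n=\rho_n(\theta_n-\theta_{n-1})$. Consider the flow
$$
\partial_\tau V_n=\rho_nX_n,\qquad X_n=\dot V_{n+1}+\dot V_{n-1}+(\theta_n+\theta_{n-1})\Delta_n. \tag{B1}
$$
The two flows commute if
$$
\dot X_n+(\theta_n-\theta_{n-1})X_n=2\langle V_n,X_n\rangle\Delta_n+\partial_\tau\Delta_n. \tag{B2}
$$

From the definitions,
$$
\partial_\tau V_n=\ddot V_n+2\rho_n\dot V_{n-1}+2\theta_{n-1}\dot V_n=-\ddot V_n+2\rho_n\dot V_{n+1}+2\theta_n\dot V_n,
$$
$$
\dot\theta_n+\dot\theta_{n-1}+\theta_n^2-\theta_{n-1}^2=2\rho_n(\rho_{n+1}-\rho_{n-1})+2\langle V_n,X_n\rangle .
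$$
Use the first expression for $\partial_\tau V_{n+1}$ and the second for $\partial_\tau V_{n-1}$. Both sides of (B2) then equal
$$
\ddot V_{n+1}+\ddot V_{n-1}+2\theta_n\dot V_{n+1}-2\theta_{n-1}\dot V_{n-1}+2\big[\rho_n(\rho_{n+1}-\rho_{n-1})+\langle V_n,X_n\rangle\big]\Delta_n .
$$

The flow (B1) preserves the first component of $V_n$ and commutes with phase rotations, so it is autonomous in the variables $q_n$. Its linear part contains $v_{n+2}-v_{n-2}$, so it is nondegenerate. For a direct sum of systems (2), one takes the direct sum of these symmetries.
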